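\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof that real-norming graphs are complex-norming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{real-norming} if its homomorphism density defines a norm on real-valued functions. It is \emph{complex-norming} if the same is true for complex-valued functions once conjugates are placed on a suitable set of edges. Lee and Sidorenko proved that these two properties coincide.

We give a self-contained proof of their theorem in about a page. The idea is to take a smallest set of conjugation patterns whose densities, when added together, still obey the triangle inequality. Every pattern in such a set defines a norm. We also give a short proof that the pattern is unique up to isomorphism.
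\end{abstract}

\section{Introduction}

The norms that Gowers~\cite{G01,G07} introduced to measure quasirandomness are defined by averaging a product of values of a function, some of them conjugated. For a function of two variables, the basic example is
\begin{equation}\label{eq:C4}
  \|f\|^4=\int f(x_1,y_1)\,\overline{f(x_2,y_1)}\,f(x_2,y_2)\,\overline{f(x_1,y_2)}\;dx_1dx_2dy_1dy_2 .
\end{equation}
The factors correspond to the edges of a $4$-cycle, and every second edge carries a conjugate.

To replace the $4$-cycle by another graph, let $\F_\RR$ and $\F_\CC$ be the spaces of bounded measurable real- and complex-valued functions on $[0,1]^2$, where functions that agree almost everywhere are identified. Let $H$ be a bipartite graph with $k\geq 1$ edges, each written as an ordered pair from the first side of a fixed bipartition to the second. A \emph{$2$-edge-colouring}, or simply a \emph{colouring}, is a map $\alpha:E(H)\to\{0,1\}$. Set
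\[
  t_H(f):=\int\prod_{(u,v)\in E(H)}f(x_u,x_v),
  \qquad
  t_{H,\alpha}(f):=\int\prod_{e=(u,v)\in E(H)}f(x_u,x_v)^{\alpha(e)}\,\overline{f(x_u,x_v)}^{\,1-\alpha(e)},
\]
where both integrals are over $[0,1]^{V(H)}$. The graph $H$ is \emph{real-norming} if $\|f\|_H:=|t_H(f)|^{1/k}$ is a norm on $\F_\RR$. The pair $(H,\alpha)$ is \emph{complex-norming} if $\|f\|_{H,\alpha}:=|t_{H,\alpha}(f)|^{1/k}$ is a norm on $\F_\CC$, and $H$ is complex-norming if this happens for some $\alpha$.

The problem of describing the real-norming graphs was posed by Lov\'asz and first studied by Hatami~\cite{H10}, who then introduced the complex version~\cite{H09}. Conlon and Lee~\cite{CL17} constructed real-norming graphs from finite reflection groups and observed that the group also supplies a colouring for the complex case. Lee and Sidorenko showed that a suitable colouring always exists.

\begin{theorem}[{Lee and Sidorenko~\cite[Theorem~1.1]{LS22}}]\label{thm:equiv}
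The real-norming graphs are exactly the complex-norming graphs.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:equiv}. We also reprove the results that accompany it in~\cite{LS22}. They show in particular that the theorem holds with Hatami's stricter definition, which requires $t_{H,\alpha}$ to be real and nonnegative.

\begin{theorem}[{Lee and Sidorenko~\cite[Theorems~1.2, 4.12 and~4.15]{LS22}}]\label{thm:unique}
If $(H,\alpha)$ is complex-norming, then $t_{H,\alpha}(f)=\max_\beta|t_{H,\beta}(f)|$ for all $f\in\F_\CC$. Moreover, any two colourings that make $H$ complex-norming differ by an automorphism of $H$ that preserves each side.
\end{theorem}

The original proof of Theorem~\ref{thm:equiv} works with the maximum $s_H:=\max_\alpha|t_{H,\alpha}|$. It characterises seminorms by a H\"older-type inequality and uses this to show that $s_H^{1/k}$ is a norm. It then passes from norms to convex functionals and applies a selection lemma~\cite[Lemma~2.3]{LS22}, proved by studying second derivatives on algebraically open sets, to find a colouring for which $|t_{H,\alpha}|^2$ is convex. Finally, it appeals to the classification of graphs that define seminorms but not norms. Cho, Conlon, Lee, Skokan and Versteegen~\cite[Section~8]{CCLSV24} followed this approach closely to obtain an analogue for systems of linear equations. We know of no other proof.

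Our proof needs none of these steps. In place of the maximum, we consider \emph{sums} of the densities $t_{H,\alpha}$ over sets of colourings. The sum over all colourings yields the triangle inequality by hypothesis, so there is a smallest nonempty set with this property. One limit shows that the densities in this set all have the same modulus. Their phases might still differ, but tensoring with $\overline{f+g}$ cancels the phases at $f+g$, and the triangle inequality for the common modulus follows.

Several ingredients come from earlier work. Tensor powers of $f\otimes\overline f$ were used by Hatami~\cite{H09}, and the expansion~\eqref{eq:sum} below appears in~\cite[proof of Lemma~5.4]{LS22}. Lee and Sidorenko also choose a minimal set of colourings, though theirs is minimal subject to attaining $s_H$. The limit in Lemma~\ref{lem:modulus} resembles the construction $\lim|xc^n|/|c|^n$ for ring seminorms~\cite[Proposition~1.3.2/2]{BGR84}, and the use of minimality is in the spirit of Berkovich's construction of multiplicative seminorms~\cite[Theorem~1.2.1]{B90}. What is new here is to minimise over partial sums and to cancel the phases as in Lemma~\ref{lem:triangle}. No result from the cited works is assumed.

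\medskip

Section~\ref{sec:prelim} records three elementary identities, from which Theorem~\ref{thm:equiv} is deduced in Section~\ref{sec:equiv}. Theorem~\ref{thm:unique}, which plays no part in that deduction, is proved in Section~\ref{sec:properties}.

\section{Analytic preliminaries}\label{sec:prelim}

From now on $H$ is fixed, and we abbreviate $t_{H,\alpha}$ and $\|\cdot\|_{H,\alpha}$ to $t_\alpha$ and $\|\cdot\|_\alpha$. By definition, $\|cf\|_\alpha=|c|\,\|f\|_\alpha$ for $c\in\CC$, and $\|f\|_\alpha=\|f\|_H$ when $f$ is real-valued.

Fix a measure-preserving map $x\mapsto(x',x'')$ from $[0,1]$ to $[0,1]^2$, for instance the one that separates the odd and even binary digits. The \emph{tensor product} of $f,g\in\F_\CC$ is
\[
  (f\otimes g)(x,y):=f(x',y')\,g(x'',y'').
\]
It belongs to $\F_\CC$ and is linear in each factor. We put $f^{\otimes 1}:=f$ and $f^{\otimes(n+1)}:=f^{\otimes n}\otimes f$.

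\begin{lemma}\label{lem:identities}
For all $f,g\in\F_\CC$ and every colouring $\alpha$,
\begin{equation}\label{eq:mult}
  t_\alpha(\overline f)=\overline{t_\alpha(f)}
  \qquad\text{and}\qquad
  t_\alpha(f\otimes g)=t_\alpha(f)\,t_\alpha(g).
\end{equation}
Moreover, summing over all colourings,
\begin{equation}\label{eq:sum}
  \sum_\alpha t_\alpha(f)=t_H(f+\overline f).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
The first identity is immediate. The second holds because, when the $x_v$ are independent and uniform in $[0,1]$, so are all the $x_v'$ and $x_v''$. For the third, multiply out $\prod_{(u,v)\in E(H)}\big(f(x_u,x_v)+\overline{f(x_u,x_v)}\big)$ and integrate.
\end{proof}

\section{Equivalence of the real and complex settings}\label{sec:equiv}

Suppose that $H$ is real-norming. For a set $\A$ of colourings, let
\[
  N_\A(f):=\Big|\sum_{\alpha\in\A}t_\alpha(f)\Big|^{1/k}.
\]
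Call $\A$ \emph{good} if it is nonempty and $N_\A$ is subadditive, that is, $N_\A(f+g)\leq N_\A(f)+N_\A(g)$ for all $f,g\in\F_\CC$. The set of all colourings is good, since by~\eqref{eq:sum} its functional is $f\mapsto\|f+\overline f\|_H$. Fix a good set $\A$ of the smallest size.

\begin{lemma}\label{lem:modulus}
For each $w\in\F_\CC$, the value $\|w\|_\alpha$ is the same for all $\alpha\in\A$.
\end{lemma}

\begin{proof}[\bf Proof]
We may assume that these values are not all zero, and rescale $w$ so that the largest is $1$. Let $\B:=\{\alpha\in\A:\|w\|_\alpha=1\}$ and $w_n:=(w\otimes\overline w)^{\otimes n}$. By~\eqref{eq:mult}, for every $f\in\F_\CC$,
\[
  N_\A(f\otimes w_n)=\Big|\sum_{\alpha\in\A}t_\alpha(f)\,|t_\alpha(w)|^{2n}\Big|^{1/k}\longrightarrow N_\B(f)
  \qquad\text{as }n\to\infty.
\]
The left-hand side is subadditive in $f$ for each $n$, so the limit is subadditive too. Thus $\B$ is good, and $\B=\A$ by minimality.
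\end{proof}

Denote this common value by $\|w\|$.

\begin{lemma}\label{lem:triangle}
For all $f,g\in\F_\CC$, we have $\|f+g\|\leq\|f\|+\|g\|$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $h:=f+g$ and $c:=|\A|^{1/k}$. By~\eqref{eq:mult} and Lemma~\ref{lem:modulus}, every $w\in\F_\CC$ satisfies
\[
  N_\A(w\otimes\overline h)=\Big|\sum_{\alpha\in\A}t_\alpha(w)\,\overline{t_\alpha(h)}\Big|^{1/k}\leq c\,\|w\|\,\|h\|.
\]
Equality holds for $w=h$, as every term of the sum is then $\|h\|^{2k}$. Since $\A$ is good,
\[
  c\,\|h\|^2=N_\A(h\otimes\overline h)\leq N_\A(f\otimes\overline h)+N_\A(g\otimes\overline h)\leq c\,\big(\|f\|+\|g\|\big)\,\|h\|.
\]
If $\|h\|=0$ there is nothing to prove, and otherwise we divide by $c\,\|h\|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:equiv}]
Let $H$ be real-norming and take any $\alpha\in\A$. The functional $\|\cdot\|_\alpha=\|\cdot\|$ is absolutely homogeneous, so it is a seminorm on $\F_\CC$ by Lemma~\ref{lem:triangle}. If $\|f\|=0$, then
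\[
  \|f+\overline f\|_H=\|f+\overline f\|\leq\|f\|+\|\overline f\|=2\|f\|=0,
\]
so the real part of $f$ vanishes. The same applies to $if$, and hence $f=0$. Therefore $(H,\alpha)$ is complex-norming. Conversely, if $\|\cdot\|_\alpha$ is a norm on $\F_\CC$ for some $\alpha$, then its restriction $\|\cdot\|_H$ is a norm on $\F_\RR$.
\end{proof}

\section{Properties of complex-norming colourings}\label{sec:properties}

We turn to Theorem~\ref{thm:unique}. Isolated vertices do not affect any of the densities, so we assume that $H$ has none. The first step compares the moduli of the densities.

\begin{lemma}\label{lem:max}
If $(H,\alpha)$ is complex-norming, then $\|f\|_\beta\leq\|f\|_\alpha$ for every colouring $\beta$ and every $f\in\F_\CC$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $g:=(f\otimes\overline f)^{\otimes n}$, so that $t_\gamma(g)=|t_\gamma(f)|^{2n}\geq0$ for every colouring $\gamma$. By~\eqref{eq:sum},
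\[
  \|f\|_\beta^{2n}\leq\Big(\sum_\gamma t_\gamma(g)\Big)^{1/k}=\|g+\overline g\|_H=\|g+\overline g\|_\alpha\leq2\|g\|_\alpha=2\|f\|_\alpha^{2n}.
\]
Take $2n$-th roots and let $n\to\infty$.
\end{proof}

In~\cite{LS22}, the next lemma is derived from a theorem on the automorphisms of the coloured graph. The argument below uses only that $t_\alpha$ does not vanish on nonzero functions.

\begin{lemma}\label{lem:positive}
If $(H,\alpha)$ is complex-norming, then $t_\alpha(f)$ is real and positive for every $f\neq0$.
\end{lemma}

\begin{proof}[\bf Proof]
The density $t_\alpha$ is the product of the densities $t_{F,\alpha}$ of the components $F$ of $H$, each coloured by the restriction of $\alpha$. Fix a component $F$ and let
\[
  S:=\{t_{F,\alpha}(f):f\in\F_\CC,\ f\neq0\}.
\]
Then $1\in S$ and $0\notin S$, and it suffices to show that $S\subseteq(0,\infty)$.

By rescaling and by tensor products, $S$ is closed under multiplication by positive reals and under products. It is also closed under sums. Indeed, given nonzero $f$ and $g$, let $h(x,y)$ equal $f(2x,2y)$ on $[0,\frac12)^2$, equal $g(2x-1,2y-1)$ on $[\frac12,1]^2$, and vanish elsewhere. As $F$ is connected, the integrand of $t_{F,\alpha}(h)$ is zero unless all the variables lie in the same half of $[0,1]$, so
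\[
  t_{F,\alpha}(h)=2^{-|V(F)|}\big(t_{F,\alpha}(f)+t_{F,\alpha}(g)\big).
\]
Hence $S$ is convex. Since it contains $1$ but not $0$, it contains no negative number. If some $z\in S$ were not real, the segment from $1$ to $z$ would contain a point of argument $\pi/n$ or $-\pi/n$ for a large integer $n$. The $n$-th power of this point would be a negative number in $S$, a contradiction.
\end{proof}

It remains to recover the colouring from its density. We do so by Hatami's comparison of coefficients~\cite[Section~2.2]{H09}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:unique}]
The first assertion follows from Lemmas~\ref{lem:max} and~\ref{lem:positive}. It implies that $t_\alpha=t_\beta$ whenever both $(H,\alpha)$ and $(H,\beta)$ are complex-norming.

Divide $[0,1]$ into $m:=|V(H)|$ intervals $I_v$ of equal length, indexed by the vertices. For $z\in\CC^{E(H)}$, let $f_z$ equal $z_e$ on $I_u\times I_v$ for each edge $e=(u,v)$, and vanish elsewhere. Then
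\[
  t_\beta(f_z)=m^{-m}\sum_\phi\prod_{e\in E(H)}z_{\phi(e)}^{\,\beta(e)}\;\overline{z_{\phi(e)}}^{\,1-\beta(e)},
\]
where $\phi$ runs over the maps $V(H)\to V(H)$ that send ordered edges to ordered edges. The same formula holds for $\alpha$. A polynomial in the $z_e$ and $\overline{z_e}$ is determined by its values, so the two expansions have the same coefficients. The identity map contributes the monomial $\prod_e z_e^{\alpha(e)}\overline{z_e}^{\,1-\alpha(e)}$ to $t_\alpha(f_z)$, and no terms cancel. Hence some $\phi$ contributes this monomial to $t_\beta(f_z)$. This $\phi$ permutes the edges and satisfies $\alpha(\phi(e))=\beta(e)$ for all $e$. As there are no isolated vertices, $\phi$ permutes the vertices of each side, so it is the required automorphism.
\end{proof}

\section{Concluding remarks}

\noindent\textbf{Hypergraphs.}
Section~\ref{sec:equiv} uses nothing about $H$ beyond the facts in Section~\ref{sec:prelim}. These hold, with the same proofs, for an $r$-graph with ordered edges and functions on $[0,1]^r$. Thus the argument also proves the hypergraph version of Theorem~\ref{thm:equiv}, which is stated in the concluding remarks of~\cite{LS22}.

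\medskip

\noindent\textbf{Systems of linear equations.}
In the setting of~\cite{CCLSV24}, one averages $f(x_1)\cdots f(x_k)$ over the solutions in $\FF_q^n$ of a homogeneous linear system, a colouring chooses the factors to conjugate, and a norm is required for every $n$. The tensor product of functions on $\FF_q^n$ and $\FF_q^m$ is a function on $\FF_q^{n+m}$, and Lemma~\ref{lem:identities} remains true. If we call a nonempty set $\A$ good when $N_\A$ is subadditive for every $n$, then Section~\ref{sec:equiv} applies unchanged. This recovers the result of~\cite[Section~8]{CCLSV24} that every real-norming system is complex-norming.

\begin{thebibliography}{9}

\bibitem{B90}
V.~G. Berkovich.
\newblock \emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}.
\newblock American Mathematical Society, 1990.

\bibitem{BGR84}
S.~Bosch, U.~G\"untzer, and R.~Remmert.
\newblock \emph{Non-Archimedean Analysis}.
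\newblock Springer, 1984.

\bibitem{CCLSV24}
S.~Cho, D.~Conlon, J.~Lee, J.~Skokan, and L.~Versteegen.
\newblock On norming systems of linear equations.
\newblock arXiv:2411.18389.

\bibitem{CL17}
D.~Conlon and J.~Lee.
\newblock Finite reflection groups and graph norms.
\newblock \emph{Adv. Math.}, 315:130--165, 2017.

\bibitem{G01}
W.~T. Gowers.
\newblock A new proof of Szemer\'edi's theorem.
\newblock \emph{Geom. Funct. Anal.}, 11:465--588, 2001.

\bibitem{G07}
W.~T. Gowers.
\newblock Hypergraph regularity and the multidimensional Szemer\'edi theorem.
\newblock \emph{Ann. of Math.}, 166:897--946, 2007.

\bibitem{H09}
H.~Hatami.
\newblock On generalizations of Gowers norms and their geometry.
\newblock arXiv:0903.3237.

\bibitem{H10}
H.~Hatami.
\newblock Graph norms and Sidorenko's conjecture.
\newblock \emph{Israel J. Math.}, 175:125--150, 2010.

\bibitem{LS22}
J.~Lee and A.~Sidorenko.
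\newblock On graph norms for complex-valued functions.
\newblock \emph{J. London Math. Soc.}, 106, 2022.
\newblock Statement numbers refer to arXiv:2101.12145.

\end{thebibliography}

\end{document}
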